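# A four-term identity for cubic Dirac operators, and spinors on standard compact quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehdi and Pandžić expressed the twisted Dirac operator of a symmetric space $G/H$ in terms of a transitive subgroup $L$, for one of three types of triples and under a parity assumption. We give a closed formula for every factorization $G=LH$ compatible with an invariant form. We also prove an exact identity between the cubic Dirac operators of the four pairs $(\mathfrak g,\mathfrak h)$, $(\mathfrak g,\mathfrak l)$, $(\mathfrak l,\mathfrak l\cap\mathfrak h)$ and $(\mathfrak h,\mathfrak l\cap\mathfrak h)$. We deduce completeness of generalized eigenspinors and existence of twisted harmonic spinors on a large class of compact pseudo-Riemannian quotients. For $SL(2,\mathbb R)$ we compute the eigenvalues for every twist.

## 1. Introduction

### 1.1. Previous results

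Let $G/H$ be a semisimple symmetric space, and let $L\subset G$ be a reductive subgroup acting transitively with $M=L\cap H$ compact. Restricting sections to $L$ turns the twisted Dirac operator $D_{G/H}(E)$ into an operator $\imath(D_{G/H}(E))$ on $L/M$.

Mehdi and Pandžić [MP] divide such triples into types S, I and N. Their main theorem computes $\imath(D_{G/H}(E))$ for type S, when the Riemannian symmetric space of $L$ has even dimension. They remark that more complicated formulas can be obtained for types I and N, but that they have no interpretation of the term involving $E$.

Spectral theory on the quotients $\Gamma\backslash G/H$, with $\Gamma\subset L$, has been developed for *scalar* operators. Kassel–Kobayashi [KK] and Mehdi–Olbrich [MO] prove a discrete spectral decomposition on compact quotients under sphericity hypotheses. Mehdi–Olbrich also express the scalar Casimir operator through the principal angles between $\mathfrak l$ and $\mathfrak h$, and show that continuous spectrum can occur without sphericity.

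For spinors, Mehdi–Zierau [MZ] construct harmonic spinors on $G/H$ itself, and Kath–Kraus [KaKr] treat compact quotients of the solvable oscillator group. I know of no earlier version of Theorems B–D below.

### 1.2. Conventions

Put $\mathbf i=\sqrt{-1}$. Let $\mathfrak a$ be a Lie algebra with a nondegenerate invariant symmetric form, $\mathfrak r$ a nondegenerate subalgebra, and $\mathfrak p=\mathfrak r^\perp$. Put $\omega(x,y,z)=\langle[x,y],z\rangle$. As in [MP], the complex Clifford algebra $C(\mathfrak p)$ has relations $xy+yx=\langle x,y\rangle$.

For dual bases $x_i,x^i$ of $\mathfrak p$, a 3-form $\eta$ on $\mathfrak p$, and $Y\in\mathfrak r$, set
$$c(\eta)=\tfrac16\sum\eta(x_i,x_j,x_k)\,x^ix^jx^k,\qquad \alpha(Y)=-\tfrac12\sum\omega(Y,x_j,x_k)\,x^jx^k .$$
Every $C(\mathfrak p)$-module is an $\mathfrak r$-module through $\alpha$. Kostant's cubic Dirac operator [Ko] is
$$D_{\mathfrak a,\mathfrak r}=\sum x_i\otimes x^i-1\otimes c(\omega|_{\mathfrak p}).$$
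It commutes with the diagonal action of $\mathfrak r$.

A *factorization* is a Lie algebra $\mathfrak g=\mathfrak l+\mathfrak h$ with a nondegenerate invariant symmetric form, such that the subalgebras $\mathfrak l$, $\mathfrak h$ and $\mathfrak m=\mathfrak l\cap\mathfrak h$ are nondegenerate. Put
$$\mathfrak q=\mathfrak h^\perp,\qquad \mathfrak q_{\mathfrak l}=\mathfrak l\cap\mathfrak m^\perp,\qquad \mathfrak q_{\mathfrak h}=\mathfrak h\cap\mathfrak m^\perp .$$
We write $X_{\mathfrak l},X_{\mathfrak h},X_{\mathfrak q},X_{\mathfrak l^\perp}$ for orthogonal projections.

Since $\mathfrak q_{\mathfrak l}$ is a complement to $\mathfrak h$, there are unique $\mathfrak m$-equivariant maps
$$J:\mathfrak q\to\mathfrak q_{\mathfrak l},\qquad T:\mathfrak q\to\mathfrak q_{\mathfrak h},\qquad Je=e+Te .$$

Fix a spin module $(\gamma,S)$ for $C(\mathfrak q)$, dual bases $e_i,e^i$ of $\mathfrak q$, and a finite-dimensional $\mathfrak h$-module $(\beta,E)$. For an $\mathfrak l$-module $(\pi,V)$, define on $V\otimes S\otimes E$
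$$D(V,E)=\Big[\sum\pi(Je_i)\gamma(e^i)-\gamma\big(c(J^*\omega)\big)\Big]+\Big[\sum\beta(Te_i)\gamma(e^i)+\gamma\big(c(T^*\omega)\big)\Big].\tag{1}$$
This operator commutes with $\mathfrak m$, so it preserves $W(V)=(V\otimes S\otimes E)^{\mathfrak m}$.

### 1.3. The identities

Suppose the factorization comes from connected Lie groups $G=LH$ with $L,H$ closed, and that $S\otimes E$ integrates to $H$. Then $D_{G/H}(E)$ denotes $D_{\mathfrak g,\mathfrak h}$ acting by right derivatives $R$ on $(C^\infty(G)\otimes S\otimes E)^H$.

**Theorem A.** *For every such factorization, $\imath(D_{G/H}(E))=D(C^\infty(L),E)$, where $\mathfrak l$ acts by right derivatives.*

There is no type or parity hypothesis. The space $G/H$ need not be symmetric, $M$ need not be compact, and $G$ need not be reductive.

The first bracket in (1) is $D_{\mathfrak l,\mathfrak m}$ pulled back along $J$. The second is $-\mathbf i$ times $D_{\mathfrak h,\mathfrak m}$ pulled back along $\mathbf iT$. This gives the interpretation missing in [MP].

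The maps $J$ and $T$ disappear when one adds the Dirac operator of $L\backslash G$. Let $\Sigma$ be a finite-dimensional Clifford module for the abstract orthogonal sum $\mathfrak q\oplus\mathfrak l^\perp$, with the two summands acting by $\gamma_1$ and $\gamma_2$. Then $F=V\otimes\Sigma\otimes E$ carries commuting actions of $\mathfrak l$ (on $V\otimes\Sigma$) and of $\mathfrak h$ (on $\Sigma\otimes E$). Put
$$\mathcal W=\{\varphi\in\operatorname{Hom}(\mathcal U(\mathfrak g),F):\ \varphi(Xu)=X\varphi(u),\ \varphi(uY)=-Y\varphi(u)\ \text{ for }X\in\mathfrak l,\ Y\in\mathfrak h\}.$$
This is the algebraic version of the space of functions on $G$ with $\varphi(lgh)=l\,h^{-1}\varphi(g)$.

On $\mathcal W$, the operator $D_{\mathfrak g,\mathfrak h}$ acts by right derivatives and $\gamma_1$, while $D_{\mathfrak g,\mathfrak l}$ acts by the left regular action and $\gamma_2$. By Poincaré–Birkhoff–Witt, $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak l)\otimes_{\mathcal U(\mathfrak m)}\mathcal U(\mathfrak h)$. Hence $\varphi\mapsto\varphi(1)$ identifies $\mathcal W$ with $F^{\mathfrak m}$.

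**Theorem B (four-term identity).** *There is a unique Clifford action $(\gamma_3,\gamma_4)$ of the abstract orthogonal sum $\mathfrak q_{\mathfrak l}\oplus\mathfrak q_{\mathfrak h}$ on $\Sigma$ such that*
$$\gamma_3(X_{\mathfrak l})-\mathbf i\gamma_4(X_{\mathfrak h})=\gamma_1(X_{\mathfrak q})-\mathbf i\gamma_2(X_{\mathfrak l^\perp})\qquad(X\in\mathfrak m^\perp).\tag{2}$$
*It induces the same diagonal action of $\mathfrak m$ as $(\gamma_1,\gamma_2)$. On $\mathcal W=F^{\mathfrak m}$,*
$$\boxed{\,D_{\mathfrak g,\mathfrak h}+\mathbf i\,D_{\mathfrak g,\mathfrak l}=D_{\mathfrak l,\mathfrak m}+\mathbf i\,D_{\mathfrak h,\mathfrak m}\,}$$
*where the operators on the right act through $(\pi,\gamma_3)$ and $(\beta,\gamma_4)$. The two operators on each side anticommute.*

### 1.4. Compact quotients

Call $(G,H,L)$ a *proper triple* if:

- $G$ is connected semisimple with finite centre, with its Killing form and a Cartan involution $\theta$, giving $\mathfrak g=\mathfrak k\oplus\mathfrak s$ and $K=G^\theta$;
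- $H$ and $L$ are closed, connected and $\theta$-stable;
- $G=LH$, and $M=L\cap H$ is compact.

Again $G/H$ need not be symmetric.

Diagonalize the form $\langle X_{\mathfrak q},Y_{\mathfrak q}\rangle$ on $\mathfrak q_{\mathfrak l}\cap\mathfrak k$ and on $\mathfrak l\cap\mathfrak s$. This gives orthonormal bases $X_i$ of $\mathfrak q_{\mathfrak l}$ and $e_i$ of $\mathfrak q$, consisting of $\theta$-eigenvectors, with
$$(X_i)_{\mathfrak q}=s_ie_i,\qquad 0<s_i\le1,\qquad \varepsilon_i=\langle X_i,X_i\rangle=\langle e_i,e_i\rangle=\pm1.$$
The $s_i$ are sines of principal angles, and $Je_i=X_i/s_i$. Consider the condition

**(G)** $\quad s_i<s_j$ whenever $X_i\in\mathfrak s$ and $X_j\in\mathfrak k$.

In §4.1 we check that (G) covers the quotients of all triples of types S and I in the list of [MP].

Below, $\Gamma$ is a torsion-free cocompact lattice in $L$, and $Y_\Gamma=\Gamma\backslash G/H=\Gamma\backslash L/M$. The $L^2$-spaces are defined by an $M$-invariant positive inner product on $S\otimes E$. In general $D_{G/H}(E)$ is neither elliptic nor normal.

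**Theorem C.** *Assume (G). For every $E$ and $\Gamma$, the smooth generalized eigenspinors of $D_{G/H}(E)$ span a dense subspace of $L^2(Y_\Gamma,S\otimes E)$.*

Section 6 shows that the word "generalized" cannot be dropped.

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak m$, let $\xi\in\mathbf i\mathfrak t$, and put $\mu=\langle\xi,\cdot\rangle$. For a $\theta$-stable subalgebra containing $\mathfrak m$, "infinitesimal character $\mu$" refers to the restriction of $\mu$ to a Cartan subalgebra containing $\mathfrak t$.

**Theorem D.** *Let $(G,H,L)$ be a proper triple such that $G$ lies in a simply connected complexification, $H$ and $L$ have compact centres, and $\operatorname{rank}L=\operatorname{rank}(L\cap K)$. Suppose $\mathfrak m$ contains a regular element of $\mathfrak g$. Choose $\xi\in\mathbf i\mathfrak t$ regular in $\mathfrak g_{\mathbb C}$, such that $\operatorname{ad}\xi$ has integer eigenvalues.*

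*For each integer $r\ge1$ there is an irreducible finite-dimensional $\mathfrak h$-module $E_r$ with infinitesimal character $-r\mu$, and $S\otimes E_r$ integrates to $H$. There are $r_0$ and $C>0$ such that, for all $r\ge r_0$ and all $\Gamma$:*

1. *$D_{G/H}(E_r)$ is not bijective on $C^\infty(Y_\Gamma,S\otimes E_r)$.*
2. *If (G) holds, then $G/H$ carries nonzero square-integrable $E_r$-twisted harmonic spinors, and*
$$\dim\ker\big(D_{G/H}(E_r)\text{ on }C^\infty(Y_\Gamma,S\otimes E_r)\big)\ \ge\ C\,r^{d}\operatorname{vol}(\Gamma\backslash L),$$
*where $d$ is the number of positive roots of $\mathfrak l$.*

Up to covering, part 2 applies to group manifolds with discrete series, and to
$$\frac{SO(2,2n)}{SO(1,2n)},\quad\frac{SO(2,2n)}{U(1,n)},\quad\frac{SU(2,2n)}{U(1,2n)},\quad\frac{SU(2,2n)}{Sp(1,n)},\quad\frac{SO(4,4n)}{SO(3,4n)},\quad\frac{SO(8,8)}{SO(7,8)}.$$
Without (G), I do not claim completeness or a nonzero kernel.

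Finally, Theorem E in §6 computes the eigenvalues in the $SL(2,\mathbb R)$ example of [MP]. It corrects the statement made there about the kernel.

## 2. The embedding formula

**Lemma 1.** *Let $\mathfrak a=\mathfrak r\oplus\mathfrak p$ be as in §1.2. Let $\mathfrak b$ be a unimodular subalgebra, possibly degenerate, with $\mathfrak a=\mathfrak b+\mathfrak r$. Suppose $\mathfrak b=(\mathfrak b\cap\mathfrak r)\oplus\mathfrak u$ with $[\mathfrak b\cap\mathfrak r,\mathfrak u]\subset\mathfrak u$. Write $\mathfrak u$ as the graph of a map $T:\mathfrak p\to\mathfrak r$, and put $J=1+T$. Then*
$$\sum x^i\alpha(Tx_i)-c(\omega|_{\mathfrak p})=c(T^*\omega)-c(J^*\omega).$$

*Proof.* Complexify and take a basis with $x^i=x_i$. Put
$$\eta(x,y,z)=\omega(Tx,y,z)+\omega(x,Ty,z)+\omega(x,y,Tz).$$
Since $\omega(\mathfrak r,\mathfrak r,\mathfrak p)=0$, we have $J^*\omega=\omega|_{\mathfrak p}+\eta+T^*\omega$. So we must show that $\sum x_i\alpha(Tx_i)=-c(\eta)$.

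By definition,
$$\sum_i x_i\alpha(Tx_i)=-\tfrac12\sum_{i,j,k}\omega(Tx_i,x_j,x_k)\,x_ix_jx_k .$$
The terms with distinct indices sum to $-c(\eta)$. The terms with $i=j$ or $i=k$ sum to $-\frac12\sum_k\tau(x_k)x_k$, where $\tau(x)=\sum_i\omega(x,Tx_i,x_i)$.

It remains to show that $\tau=0$. For $x\in\mathfrak p$, the operator $\operatorname{ad}(Jx)$ maps $\mathfrak b\cap\mathfrak r$ into $\mathfrak u$. The coefficient of $Jx_i$ in an element $y\in\mathfrak b$ is $\langle y,x_i\rangle$. Therefore
$$0=\operatorname{tr}_{\mathfrak b}\operatorname{ad}(Jx)=\sum_i\omega(x+Tx,\ x_i+Tx_i,\ x_i)=\tau(x).\qquad\square$$

*Proof of Theorem A.* A section $f$ satisfies $R(Y)f=-(\alpha+\beta)(Y)f$ for $Y\in\mathfrak h$. So for $e\in\mathfrak q$,
$$R(e)f=R(Je)f+(\alpha+\beta)(Te)f .$$
The vector field $R(Je)$ is tangent to $L$. Hence
$$\imath(D_{G/H}(E))=\sum\gamma(e^i)\big(R(Je_i)+\beta(Te_i)\big)+\gamma\Big(\sum e^i\alpha(Te_i)-c(\omega|_{\mathfrak q})\Big).\tag{3}$$
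The algebra $\mathfrak l$ is unimodular, because it has a nondegenerate invariant form. Lemma 1 with $\mathfrak b=\mathfrak l$ and $\mathfrak u=\mathfrak q_{\mathfrak l}$ turns (3) into (1). $\square$

**Corollary 2.** *For a proper triple of any type with $G/H$ symmetric,*
$$\begin{aligned}\imath(D_{G/H}(E))={}&\sum_i\frac{\varepsilon_i}{s_i}\Big(R(X_i)+\beta\big((X_i)_{\mathfrak h}\big)\Big)\gamma(e_i)\\&-\sum_{i<j<k}\varepsilon_i\varepsilon_j\varepsilon_k\,\frac{s_i^2+s_j^2+s_k^2}{2s_is_js_k}\,\omega(X_i,X_j,X_k)\,\gamma(e_ie_je_k).\end{aligned}$$

*Proof.* Let $\sigma$ be the involution and put $\nu_i=1-2s_i^2$. Then $\langle\sigma X_i,Y\rangle=\nu_i\langle X_i,Y\rangle$ for $Y\in\mathfrak l$. As in [MP], expand $X_{\mathfrak h}=\frac12(X+\sigma X)$ and use the $\sigma$-invariance of $\omega$. This gives
$$\omega\big((X_i)_{\mathfrak h},(X_j)_{\mathfrak h},(X_k)_{\mathfrak h}\big)=\tfrac14(1+\nu_i+\nu_j+\nu_k)\,\omega(X_i,X_j,X_k).$$
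Now substitute $Je_i=X_i/s_i$ and $Te_i=(X_i)_{\mathfrak h}/s_i$ in (1). $\square$

For type S, we have $s_i^2=\frac12$ on $\mathfrak l\cap\mathfrak s$ and $s_i=1$ on $\mathfrak q_{\mathfrak l}\cap\mathfrak k$. Only cubic terms with exactly two vectors from $\mathfrak s$ survive, and the fraction in front of them equals $2$. This recovers the formula of [MP].

## 3. Proof of the four-term identity

We apply Lemma 1 to the isotropic diagonal of a double. This double is familiar from [ABM].

A bar denotes reversal of the sign of the form. Let $\gamma$ be a Clifford action of $\mathfrak p$ and let $\kappa=\pm\mathbf i$. Then $\kappa\gamma$ is a Clifford action of $\overline{\mathfrak p}$. Both $\omega$ and the dual basis change sign. Hence the action $\alpha$ is unchanged, and
$$D_{\overline{\mathfrak a},\mathfrak r}\ (\text{using }\kappa\gamma)=-\kappa\,D_{\mathfrak a,\mathfrak r}\ (\text{using }\gamma).\tag{4}$$

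**The left side.** Take $\mathfrak a=\overline{\mathfrak g}\oplus\mathfrak g$ and $\mathfrak r=\overline{\mathfrak l}\oplus\mathfrak h$, so that $\mathfrak p=\overline{\mathfrak l^\perp}\oplus\mathfrak q$. Let $\mathfrak p$ act on $\Sigma$ by $\tilde\gamma(x,e)=-\mathbf i\gamma_2(x)+\gamma_1(e)$. Let $\mathfrak a$ act on $\operatorname{Hom}(\mathcal U(\mathfrak g),F)$ by
$$\big((X,Y)\varphi\big)(u)=\varphi(-Xu+uY).$$
Let $\varrho$ be the action of $\mathfrak r$ on $V\otimes E$. Then $\mathcal W$ is defined by the equations $y\varphi=-(\varrho+\alpha)(y)\varphi$ for $y\in\mathfrak r$.

By (4),
$$D_{\mathfrak a,\mathfrak r}=D_{\mathfrak g,\mathfrak h}+\mathbf iD_{\mathfrak g,\mathfrak l}.$$
Each summand is $\mathfrak r$-invariant, so it preserves $\mathcal W$. The summands anticommute, because the two copies of $\mathfrak g$ commute while the odd Clifford factors anticommute. The same reasoning applies to $D_{\mathfrak l,\mathfrak m}$ and $D_{\mathfrak h,\mathfrak m}$.

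**The diagonal.** Let $\mathfrak b$ be the diagonal copy of $\mathfrak g$ in $\mathfrak a$, and $\mathfrak u$ the diagonal copy of $\mathfrak m^\perp$. Since $\mathfrak g=\mathfrak l+\mathfrak h$, the hypotheses of Lemma 1 hold. The graph map is
$$\tilde T(X_{\mathfrak l^\perp},X_{\mathfrak q})=(X_{\mathfrak l},X_{\mathfrak h}),\qquad X\in\mathfrak m^\perp .$$
Both the bilinear form and the 3-form of $\mathfrak a$ vanish on $\mathfrak b$. Hence
$$\langle\tilde Tx,\tilde Ty\rangle=-\langle x,y\rangle,\qquad (1+\tilde T)^*\omega=0 .$$
In particular $\tilde T$ is injective. By dimension, it is a bijection onto $\overline{\mathfrak q_{\mathfrak l}}\oplus\mathfrak q_{\mathfrak h}$, the orthogonal complement of $\mathfrak m\oplus\mathfrak m$ in $\mathfrak r$.

Thus $\gamma'(\tilde Tx)=\mathbf i\tilde\gamma(x)$ defines a Clifford action of this complement. Write $\gamma'(x,y)=\mathbf i\gamma_3(x)+\gamma_4(y)$. The definition of $\gamma'$ is then exactly (2), which proves existence and uniqueness of $(\gamma_3,\gamma_4)$. Since $\tilde T$ is $\mathfrak m$-equivariant, the two spin actions of $\mathfrak m$ agree.

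**Evaluation at $1$.** For $z\in\mathfrak b$ we have $(z\varphi)(1)=0$. So for $x\in\mathfrak p$ and $\varphi\in\mathcal W$,
$$(x\varphi)(1)=-\big((\tilde Tx)\varphi\big)(1)=(\varrho+\alpha)(\tilde Tx)\,\varphi(1).$$
Lemma 1 now gives
$$(D_{\mathfrak a,\mathfrak r}\varphi)(1)=\Big[\sum\varrho(\tilde Tx_i)\tilde\gamma(x^i)+\tilde\gamma\big(c(\tilde T^*\omega)\big)\Big]\varphi(1).$$
The basis $y_i=\tilde Tx_i$ has dual basis $y^i=-\tilde Tx^i$, and $\tilde\gamma(x^i)=\mathbf i\gamma'(y^i)$. The bracket therefore equals
$$\mathbf i\sum\varrho(y_i)\gamma'(y^i)+\mathbf i^3\gamma'(c(\omega))=\mathbf iD_{\mathfrak r,\mathfrak m\oplus\mathfrak m}=\mathbf i\big(-\mathbf iD_{\mathfrak l,\mathfrak m}+D_{\mathfrak h,\mathfrak m}\big),$$
where the last step uses (4). This proves Theorem B. $\square$

## 4. Completeness

### 4.1. Examples satisfying (G)

We use the numbering of [MP]. In cases (5) and (6) we take $U(1,2n)$ in place of $SU(1,2n)$, as in [KK].

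| Triple | $s_i^2$ on $\mathfrak l\cap\mathfrak s$ | $s_i^2$ on $\mathfrak q_{\mathfrak l}\cap\mathfrak k$ |
|---|---|---|
| type S: (1b), (2), (3), (5), (6) | $1/2$ | $1$ |
| (4) $SO(4,4n),\ SO(3,4n),\ Sp(1,n)$ | $1/4$ | $1/2$ |
| (7) $SO(8,8),\ SO(7,8),\ Spin(1,8)$ | $1/8$ | $1/2$ |
| (11) $SO(8,\mathbb C),\ SO(7,\mathbb C),\ Spin(1,7)$ | $1/4$ | $3/4$ |

The first row is in [MP, §2]. In the other rows $H$ is the stabilizer of a unit vector $v$, and for $X$ in $\mathfrak k$ or $\mathfrak s$,
$$\frac{\langle X_{\mathfrak q},X_{\mathfrak q}\rangle}{\langle X,X\rangle}=\frac{2|Xv|^2}{\operatorname{tr}(X^*X)}.$$
Normalize $|Xv|=1$. On $\mathfrak l\cap\mathfrak s$ the trace is $8$, $16$ and $8$ in the three cases. On $\mathfrak q_{\mathfrak l}\cap\mathfrak k$ it is $4$ in case (4) and $2+2$ in case (7). In case (11) the two entries sum to $1$, because $\mathfrak{so}(8)=(\mathfrak l\cap\mathfrak k)\oplus\mathbf i(\mathfrak l\cap\mathfrak s)$ orthogonally.

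The remaining triple of type I is (1a), with $L=G'\times\{1\}$. Its lattices are also lattices in $G'\times K'$, so case (1b) covers its quotients.

Condition (G) persists when $L$ is enlarged by a compact factor. Indeed, $\mathfrak l\cap\mathfrak s$ does not change. For $e\in\mathfrak q\cap\mathfrak k$, the vector $Je$ is the shortest lift of $e$ to $\mathfrak l\cap\mathfrak k$, so it can only get shorter.

### 4.2. Ellipticity inside an irreducible representation

We use two classical results.

**Nelson–Goodman** [Ne, Go]. Let $V$ be the space of smooth vectors of a unitary representation $\pi$, and let $Y_b$ be any basis of the Lie algebra. Then $\Delta=1-\sum\pi(Y_b)^2$ is essentially self-adjoint on $V$. If $\mathcal H^n$ is the domain of $\Delta^{n/2}$, then $V=\bigcap_n\mathcal H^n$, and each $\pi(Y)$ is bounded from $\mathcal H^{n+1}$ to $\mathcal H^n$ for integers $n\geq0$.

**Keldysh** [GK, Ch. V, §10]. Let $\Delta\ge1$ be self-adjoint, with $\Delta^{-1}$ in a Schatten class of finite order, and let $P\Delta^{-1}$ be compact. Then $\Delta+P$ has compact resolvent, and its generalized eigenvectors span a dense subspace.

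**Proposition 3.** *Assume (G). Let $V$ be the space of smooth vectors of an irreducible unitary representation of a finite cover of $L$. Let $U$ be a finite-dimensional $\mathfrak l$-module, and let $D=D(V\otimes U,E)$ act on $\mathcal V=V\otimes U\otimes S\otimes E$. Then:*

1. *The generalized eigenspaces of $D$ are finite-dimensional, and their span is dense in the Hilbert completion of $\mathcal V$.*
2. *If $D$ is injective on $W(V\otimes U)$, then it is bijective there.*

*Proof.* Call an operator *first order* if it is a sum of terms $\pi(X)\otimes A$ and $1\otimes A$, with $X\in\mathfrak l$ and $A\in\operatorname{End}(U\otimes S\otimes E)$. By (1) and the Clifford relations,
$$2D^2=\sum\varepsilon_is_i^{-2}\pi(X_i)^2+\text{first order}.$$
Let $Z_a$ be an orthonormal basis of $\mathfrak m$. The Casimir element $\Omega_{\mathfrak l}=\sum\varepsilon_iX_i^2-\sum Z_a^2$ acts on $V$ by a scalar $\chi$.

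By (G), there is $t>0$ with $\varepsilon_i(s_i^{-2}-t)>0$ for every $i$. Then
$$1+t\chi-2D^2=\Delta+P,\qquad \Delta=1-\sum\varepsilon_i(s_i^{-2}-t)\,\pi(X_i)^2-t\sum\pi(Z_a)^2,$$
with $P$ first order. The operator $\Delta$ is the Nelson Laplacian of a rescaled basis of $\mathfrak l$.

As a quadratic form, $\Delta$ dominates a positive multiple of
$$1-\sum\pi(X_i)^2-\sum\pi(Z_a)^2=1-\chi+2\pi(\Omega_{\mathfrak l\cap\mathfrak k}).$$
By Harish-Chandra's theorem, the multiplicity of a $(\mathfrak l\cap\mathfrak k)$-type in $V$ is at most a constant times its dimension. So the eigenvalue counting function of the last operator grows at most polynomially. By min–max, $\Delta^{-1}$ lies in a Schatten class of finite order. Moreover $P\Delta^{-1}=(P\Delta^{-1/2})\Delta^{-1/2}$ is compact. Keldysh's theorem applies.

Suppose $w\in\mathcal H^2$ and $(\Delta+P-z)w\in\mathcal V$. If $w\in\mathcal H^n$, then $\Delta w\in\mathcal H^{n-1}$, so $w\in\mathcal H^{n+1}$. Hence $w\in\mathcal V$.

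By induction on the length of a Jordan chain, all generalized eigenvectors of $\Delta+P$ lie in $\mathcal V$. The generalized eigenspaces of $D^2$ are thus finite-dimensional and have dense span. Each is $D$-stable and splits into generalized eigenspaces of $D$. This proves part 1.

The Riesz decomposition at $z=1+t\chi$, together with the regularity just proved, gives for large $n$
$$\mathcal V=\ker D^{2n}\oplus D^{2n}\mathcal V,$$
with $D^2$ bijective on the second summand. Both summands are $\mathfrak m$-stable. If $D$ is injective on $\mathcal V^{\mathfrak m}$, the first summand has no nonzero invariants. Part 2 follows. $\square$

*Proof of Theorem C.* Since $\Gamma$ is cocompact, $L^2(\Gamma\backslash L)$ is a Hilbert sum of irreducible representations. Their smooth vectors are smooth functions. Apply Proposition 3 with $U=\mathbb C$ to each summand. The smooth generalized eigenvectors of (1) then span a dense subspace of $L^2(\Gamma\backslash L)\otimes S\otimes E$.

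Averaging over $M$ is a bounded projection onto $L^2(Y_\Gamma,S\otimes E)$. It preserves smoothness and commutes with (1). On smooth $M$-invariants, (1) equals $D_{G/H}(E)$ by Theorem A. $\square$

## 5. Harmonic spinors

Throughout this section the triple is proper, $\xi\in\mathbf i\mathfrak t$, and $\mu=\langle\xi,\cdot\rangle$. Put $\mathfrak k_L=\mathfrak l\cap\mathfrak k$. We give Clifford modules inner products for which vectors in $\mathfrak s$ act by Hermitian operators and vectors in $\mathfrak k$ by skew-Hermitian ones.

The following lemma is Kostant's highest weight argument.

**Lemma 4.** *Let $\mathfrak a\supset\mathfrak m$ be a $\theta$-stable subalgebra, and $F$ an irreducible finite-dimensional $\mathfrak a$-module with infinitesimal character $\mu$. Let $S_0\neq0$ be a finite-dimensional Clifford module for $\mathfrak a\cap\mathfrak m^\perp$. Then $D_{\mathfrak a,\mathfrak m}$ is Hermitian on $F\otimes S_0$ for a suitable inner product on $F$. Its kernel contains the irreducible $\mathfrak m$-module with infinitesimal character $\mu$.*

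*Proof.* The functional $\mu$ is imaginary on $\mathfrak k$ and zero on $\mathfrak s$. So the unitary trick gives an inner product on $F$ for which $\mathfrak a\cap\mathfrak k$ is skew-Hermitian and $\mathfrak a\cap\mathfrak s$ is Hermitian. The linear terms of $D_{\mathfrak a,\mathfrak m}$ are then Hermitian. So are the cubic terms, since each contains zero or two vectors from $\mathfrak s$.

The infinitesimal character of $F$ is regular, so no root of $\mathfrak a$ vanishes on $\xi$. Use $\xi$ to define positive roots for $\mathfrak a$ and for $\mathfrak m$. A highest weight vector $v\in F$ has weight $\mu-\rho_{\mathfrak a}$.

The positive eigenspaces of $\operatorname{ad}\xi$ in $(\mathfrak a\cap\mathfrak m^\perp)_{\mathbb C}$ span an isotropic subspace. Choose $0\ne u\in S_0$ killed by it. The $\mathfrak t$-weight of $u$ is $\rho_{\mathfrak a}|_{\mathfrak t}-\rho_{\mathfrak m}$, and this weight maximizes the value at $\xi$ among the weights of $S_0$. So $v\otimes u$ is an $\mathfrak m$-highest vector of weight $\mu-\rho_{\mathfrak m}$.

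Kostant's formula [Ko] reads
$$2D_{\mathfrak a,\mathfrak m}^2=(\Omega_{\mathfrak a}+|\rho_{\mathfrak a}|^2)-(\Omega_{\mathfrak m}^{\rm diag}+|\rho_{\mathfrak m}|^2).$$
On the $\mathfrak m$-module generated by $v\otimes u$, both brackets equal $\langle\xi,\xi\rangle$. Since $D_{\mathfrak a,\mathfrak m}$ is Hermitian, it vanishes there. $\square$

The *Dirac cohomology* of a unitary representation $V$ is the kernel of $D_{\mathfrak l,\mathfrak k_L}$ on the tensor product of its Harish-Chandra module with the spin module of $\mathfrak l\cap\mathfrak s$. For the discrete series with Harish-Chandra parameter $\mu$, this kernel contains the $\mathfrak k_L$-type with infinitesimal character $\mu$ (Parthasarathy; see [HP]).

Let $U$ be an irreducible $\mathbb Z/2$-graded $C(\mathfrak l^\perp)$-module, regarded as an $\mathfrak l$-module.

**Proposition 5.** *Let $E$ be irreducible with infinitesimal character $-\mu$. Let $V$ be the space of smooth vectors of an irreducible unitary representation of a finite cover of $L$. Suppose its Dirac cohomology contains the $\mathfrak k_L$-type with infinitesimal character $\mu$. Then $D(V\otimes U,E)$ is not bijective on $W(V\otimes U)$.*

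*Proof.* Let $\epsilon$ be the grading operator of $U$. Apply Theorem B with $\Sigma=U\otimes S$ and $\gamma_1=\epsilon\otimes\gamma$, with $\gamma_2$ acting on $U$. Then $\mathcal W=W(V\otimes U)$.

Write $A=D_{\mathfrak g,\mathfrak h}$, $B=D_{\mathfrak g,\mathfrak l}$ and $Q=A+\mathbf iB$. The calculation (3), applied to $\varphi(e)=\varphi(Je)-\varphi(Te)$, gives
$$A=\epsilon\,D(V\otimes U,E).$$
Suppose $A$ is bijective. Since $AB=-BA$, we get $QA^{-1}+A^{-1}Q=2$. Hence $\ker Q\subset\operatorname{im}Q$ on $\mathcal W$. We show that this is false.

Let $Z_j,Z^j$ be dual bases of $\mathfrak q'=\mathfrak q_{\mathfrak l}\cap\mathfrak k$. Separating the cubic terms gives
$$c(\omega|_{\mathfrak q_{\mathfrak l}})=c(\omega|_{\mathfrak q'})-\sum Z^j\alpha_{\mathfrak l\cap\mathfrak s}(Z_j).\tag{5}$$
This yields the usual decomposition in stages (compare [HPR]), $D_{\mathfrak l,\mathfrak m}=D_1+D_2$, where
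$$D_1=D_{\mathfrak l,\mathfrak k_L},\qquad D_2=\sum\gamma_3(Z^j)\,(\pi+\alpha_{\mathfrak l\cap\mathfrak s})(Z_j)-\gamma_3\big(c(\omega|_{\mathfrak q'})\big).$$
Put $D_3=D_{\mathfrak h,\mathfrak m}$. Theorem B says that
$$Q=D_1+D_2+\mathbf iD_3 .$$
Choose the inner product on $\Sigma$ adapted to $(\gamma_3,\gamma_4)$. Then $D_1$ is skew-symmetric, while $D_2$ and $D_3$ are symmetric. A vector $w\in\mathcal W$ killed by all three lies in $\ker Q$ and is orthogonal to $\operatorname{im}Q$. So it suffices to find such a $w\neq0$.

The existence of $w$ does not depend on which nonzero Clifford module for $(\mathfrak l\cap\mathfrak s)\oplus\mathfrak q'\oplus\mathfrak q_{\mathfrak h}$ is used. Indeed, such modules are semisimple, and the irreducible one is unique up to changing the sign of all generators. That change preserves the $\mathfrak m$-action and the three kernels. We may therefore replace $\Sigma$ by the graded tensor product $S_1\otimes S_2\otimes S_3$ of irreducible graded modules for the three summands.

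By hypothesis, the kernel of $D_1$ in $V\otimes S_1$ contains a $\mathfrak k_L$-type $F$ with infinitesimal character $\mu$. Since $D_1$ is odd, we can take $F$ homogeneous.

On $F\otimes S_2$, the operator $D_2$ is $\pm D_{\mathfrak k_L,\mathfrak m}$. By Lemma 4, its kernel contains the $\mathfrak m$-type $F_\mu$ with infinitesimal character $\mu$. By Lemma 4 applied to $-\xi$, the kernel of $D_3$ in $S_3\otimes E$ contains $F_{-\mu}=F_\mu^*$. The nonzero invariant in $F_\mu\otimes F_\mu^*$ is the required $w$. $\square$

### Proof of Theorem D

We use three standard facts about discrete series.

- **(i)** Let $V_\lambda$ be the discrete series with parameter $\lambda$, and let $U$ be finite-dimensional. Suppose $\lambda+\nu$ lies in the open Weyl chamber of $\lambda$ for every weight $\nu$ of $U$. Then the composition factors of $V_\lambda\otimes U$ are the $V_{\lambda+\nu}$ [Sc]. The same holds for smooth vectors, by the Casselman–Wallach theorem [Wa, Ch. 11].
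- **(ii)** A discrete series whose parameter is sufficiently far from the walls is integrable [TV].
- **(iii)** For torsion-free cocompact $\Gamma$, the multiplicity of an integrable discrete series in $L^2(\Gamma\backslash L)$ is its formal degree times $\operatorname{vol}(\Gamma\backslash L)$ [La]. The formal degree of $V_\lambda$ is a constant multiple of $\prod_{\delta>0}|\langle\lambda,\delta\rangle|$.

*Step 1: $M$ is connected.* Let $G_u,H_u,L_u$ be the connected compact forms inside the complexification of $G$. The orbit of $L_u$ through the base point of $G_u/H_u$ is open and closed, so $L_u$ is transitive. The space $G_u/H_u$ is simply connected. Thus $L_u\cap H_u$ is connected. It has Lie algebra $\mathfrak m$ and contains $M$, so it equals $M$.

*Step 2: integrality.* The centralizer $\mathfrak j$ of $\xi$ is a Cartan subalgebra of $\mathfrak g_{\mathbb C}$. Its intersections with $\mathfrak h_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$ are Cartan subalgebras. By the rank hypothesis, the latter is the complexification of a compact one.

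The weight lattice $\Lambda$ of $\mathfrak g$ contains $\rho_{\mathfrak g}$ and the roots. It also contains $\mu|_{\mathfrak j}=\sum_\delta\delta(\xi)\delta$, where $\delta$ runs over the roots. Since $G_u$ is simply connected, elements of $\Lambda$ restrict to characters of the maximal tori of $H_u$ and $L_u$.

In particular, $r\mu$ is regular and integral for both $\mathfrak h$ and $\mathfrak l$. So $E_r$ exists, and so does the discrete series $V_{r\mu}$ of a finite cover of $L$. Modulo restrictions of $\Lambda$, the weights of $E_r$, $S$, $V_{r\mu}$ and $U$ are respectively
$$\rho_{\mathfrak h},\qquad\rho_{\mathfrak g}-\rho_{\mathfrak h},\qquad\rho_{\mathfrak l},\qquad\rho_{\mathfrak g}-\rho_{\mathfrak l}.$$
Hence $S\otimes E_r$ integrates to $H$, and $V_{r\mu}\otimes U$ descends to $L$.

*Step 3: a composition factor.* By Proposition 5, $D(V_{r\mu}\otimes U,E_r)$ is not bijective on $W(V_{r\mu}\otimes U)$. The functor $W$ is exact on smooth representations of $L$, by averaging over $M$. The operator (1) is natural in $V$. So bijectivity fails on $W(V')$ for some composition factor $V'$.

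For large $r$, fact (i) gives $V'=V_{r\mu+\nu}$, with $\nu$ in the fixed finite set of weights of $U$. By (ii) and (iii), for large $r$ the representation $V'$ occurs in $L^2(\Gamma\backslash L)$ at least $Cr^d\operatorname{vol}(\Gamma\backslash L)$ times. Neither $C$ nor the threshold for $r$ depends on $\Gamma$.

*Step 4: conclusion.* By Theorem A and Step 1, each copy of $V'$ gives a direct summand $W(V')$ of $C^\infty(Y_\Gamma,S\otimes E_r)$. The summand and its complement are stable under $D_{G/H}(E_r)$. This proves part 1.

Under (G), Proposition 3 gives $0\neq w\in W(V')$ with $D(V',E_r)w=0$. The images of $w$ in mutually orthogonal copies of $V'$ are linearly independent harmonic spinors. This gives the lower bound.

Finally, for $v\in V'$, the $S\otimes E_r$-valued matrix coefficient $l\mapsto(\pi(l)w,v)$ is a square-integrable harmonic spinor on $L/M=G/H$. It is nonzero for suitable $v$. $\square$

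### The examples in §1.4

Condition (G) was checked in §4.1. For group manifolds take $L=G'\times K'$. Then $\mathfrak t$ is the diagonal copy of a compact Cartan subalgebra of $\mathfrak g'$, and contains regular elements.

In the other cases $L$ has a compact Cartan subgroup. The weights of $\mathfrak t$ in the defining representation of $\mathfrak g$ show that a generic element of $\mathfrak t$ is regular:

| $G$ | $L$ | $M$, locally | weights |
|---|---|---|---|
| $SO(2,2n)$ | $U(1,n)$ or $SO(1,2n)$ | $U(n)$ | $0,0,\pm x_i$ |
| $SU(2,2n)$ | $Sp(1,n)$ or $U(1,2n)$ | $U(1)\times Sp(n)$ | $\pm y,\pm x_i$ |
| $SO(4,4n)$ | $Sp(1,n)Sp(1)$ | $Sp(1)\times Sp(n)$ | $0,0,\pm2y,\pm x_i\pm y$ |
| $SO(8,8)$ | $Spin(1,8)$ | $Spin(7)$ | $0,0,\pm x_i,\frac12(\pm x_1\pm x_2\pm x_3)$ |

## 6. The case of $SL(2,\mathbb R)$

Let $G'=SL(2,\mathbb R)$, let $G=G'\times G'$ with the trace form, and let $H$ be the diagonal. Let $E$ be irreducible of dimension $N$.

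We apply Theorem A to the subgroup $G'\times\{1\}$, so that sections become functions $G'\to S\otimes E$. The second factor of $G$ acts by right translation tensored with its action on $S\otimes E$.

Take $S=\mathbb C^2$ and $\gamma\big((X,-X)/\sqrt2\big)=X$. The other spin module only changes the sign of the operator. Put $\mathcal D=2\sqrt2\,D(V,E)$.

Let $h,e,f$ be an $\mathfrak{sl}_2$-triple with $h\in\mathbf i\,\mathfrak{so}(2)$. A principal series module $P_\lambda$ has a basis $v_n$, indexed by the integers of one parity, with
$$hv_n=nv_n,\qquad ev_n=\tfrac12(\lambda+1+n)v_{n+2},\qquad fv_n=\tfrac12(\lambda+1-n)v_{n-2}.$$
For $\lambda\in\mathbb Z$, let $P_\lambda^+$ be the submodule spanned by $v_{\lambda+1},v_{\lambda+3},\dots$. For $\lambda\geq0$ this is a discrete series or a limit of discrete series.

Put $I_N=\{-N,-N+2,\dots,N\}$. For $j\in I_N$ define
$$p_{\pm N}(x)=x-N\mp2\lambda,\qquad p_j(x)=x^2+N^2-j^2-(2\lambda+j)^2\quad(|j|<N).$$

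Say that an irreducible Harish-Chandra module of $G'$ *occurs in the kernel* if its tensor product with some character of $SO(2)$ embeds in $\ker D_{G/H}(E)$ as a Harish-Chandra module for $G'\times SO(2)$.

**Theorem E.**

1. *On each nonzero weight space of $P_\lambda\otimes S\otimes E$, the characteristic polynomial of $\mathcal D$ is $\prod_{j\in I_N}p_j$.*
2. *On the space of weight $\lambda+1+a$ in $P_\lambda^+\otimes S\otimes E$, where $a\equiv N \pmod 2$, it is $\prod_{j\in I_N,\ j\le a}p_j$.*
3. *An infinite-dimensional irreducible module with parameter $\lambda$ occurs in the kernel if and only if*
$$(2\lambda+j)^2+j^2=N^2\quad\text{for some }j\in I_N.\tag{6}$$
*For finite-dimensional modules, (6) is necessary.*

*Proof.* Let $\Omega_{VS},\Omega_{SE},\Omega_{VE}$ denote $\sum X_b\otimes X^b$ acting in the indicated factors, for dual bases of $\mathfrak{sl}_2$. The maps $J$ and $T$ send $(X,-X)/\sqrt2$ to $\sqrt2(X,0)$ and $(X,X)/\sqrt2$. The element $(X,X)$ acts on $S$ by $X$. So (3) gives
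$$\mathcal D=4\Omega_{VS}+2\Omega_{SE}+3=2A+B,\qquad A=2\Omega_{VS}+1,\quad B=2\Omega_{SE}+1 .$$

The Casimir element acts on $P_\lambda$ by $(\lambda^2-1)/2$. Kostant's formula gives $A^2=\lambda^2$ and $B^2=N^2$. Write the Casimir operator of the diagonal action on $V\otimes S\otimes E$ as $(\mathcal C-1)/2$. The relation $XY+YX=\operatorname{tr}(XY)$ on $S$ gives
$$AB+BA=4(\Omega_{VE}+\Omega_{VS}+\Omega_{SE})+2=\mathcal C-\lambda^2-N^2 .$$
Hence
$$\mathcal D^2=2\lambda^2+2\mathcal C-N^2.\tag{7}$$

First take $\lambda=-n$ with $n$ a large integer. Then $v_{1-n},v_{3-n},\dots,v_{n-1}$ span the $n$-dimensional irreducible module $F_n$. The module $F_n\otimes S\otimes E$ is the sum of the $F_{n-j}$ for $j\in I_N$, with multiplicity one for $j=\pm N$ and two otherwise. The operator $A$ equals $\pm n$ on $F_{n\pm1}\otimes E$, and $B$ equals $\pm N$ on $F_n\otimes F_{N\pm1}$.

It follows that $\mathcal D=N\pm2n$ on $F_{n\pm N}$. For $|j|<N$, both $A$ and $B$ have trace zero on the two-dimensional multiplicity space of $F_{n-j}$. By (7), $\mathcal D^2=(2\lambda+j)^2+j^2-N^2$ there. So in every case the characteristic polynomial on the multiplicity space of $F_{n-j}$ is $p_j$.

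The matrix of $\mathcal D$ on the weight-$k$ space of $P_\lambda\otimes S\otimes E$ is polynomial in $(\lambda,k)$. Suppose $\lambda=-n$, $|k|\le n-1-N$ and $k\equiv n-1-N \pmod 2$. Then this weight space lies in $F_n\otimes S\otimes E$, and each irreducible summand contributes one dimension to it. These pairs $(\lambda,k)$ are Zariski dense, which proves part 1.

For fixed $a$, the matrix in part 2 is polynomial in $\lambda$. For $\lambda=-n$ with $n$ large, the weight space again lies in $F_n\otimes S\otimes E$. The summand $F_{n-j}$ has lowest weight $\lambda+1+j$, so it contributes exactly when $j\le a$. This proves part 2.

By taking matrix coefficients, an irreducible module occurs in the kernel exactly when $\mathcal D$ kills a nonzero weight vector of $V\otimes S\otimes E$, where $V$ is its contragredient. Every irreducible module is a subquotient of some $P_\lambda$. The infinite-dimensional ones are the irreducible $P_\lambda$, the $P^+_\lambda$ with $\lambda\ge0$, and the twists of the latter by $h\mapsto-h$, $e\leftrightarrow f$. This automorphism preserves the form of $\mathcal D$. Finally, (6) says exactly that $p_j(0)=0$ for some $j$. This proves part 3. $\square$

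**Jordan blocks occur.** By (7), the generalized kernel of $\mathcal D$ in a weight space is stable under $A$ and $B$. If it is nonzero and $\mathcal D$ vanishes on it, then $2A=-B$ there, so $4\lambda^2=N^2$.

Take $N=10$ and $\lambda=7$. Equation (6) holds with $j=-6$, but $4\lambda^2\ne N^2$. So $\mathcal D$ has a nontrivial Jordan block. The discrete series $P_7^+$ is integrable, so it occurs in every $L^2(\Gamma\backslash G')$. Thus Theorem C fails for ordinary eigenspinors.

**The untwisted operator.** For $N=1$, equation (6) says $\lambda=\pm\frac12$. The only irreducible unitary representation with this parameter is a spherical complementary series, with Laplace eigenvalue $(1-\lambda^2)/4=3/16$. So $\Gamma\backslash G'$ has nonzero harmonic spinors, for the left-invariant spin structure, if and only if $3/16$ is a Laplace eigenvalue of the hyperbolic surface $\Gamma\backslash\mathbb H^2$.

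**A correction to [MP].** Section 6 of [MP] (arXiv version of February 2021) concludes that, for odd $N$, certain discrete series, limit of discrete series and trivial representations occur in $\ker D_{G/H}(E)$. All of these have $\lambda\in\mathbb Z$. The left side of (6) is then even while $N^2$ is odd, so none of them occurs. As a direct check, $\mathcal D=3$ when $V$ and $E$ are both trivial.

One source of the discrepancy is as follows. The embedding formula of [MP] is proved with the fibre operator $\sum R(Z_j)\gamma(Z^j)$, and in that form it agrees with Corollary 2. It is then applied with the intrinsic Dirac operator of $(L\cap K)/M$, which is the operator $D_2$ of §5. By (5), the latter equals the former minus $c(\omega|_{\mathfrak q_{\mathfrak l}})$ in type S. With the intrinsic operator, the coefficient of the cubic term must therefore be $-1$ instead of $-2$.

## References

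- [ABM] A. Alekseev, H. Bursztyn, E. Meinrenken, *Pure spinors on Lie groups*, Astérisque 327 (2009).
- [GK] I. Gohberg, M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.
- [Go] R. Goodman, *Analytic and entire vectors for representations of Lie groups*, Trans. AMS 143 (1969).
- [HP] J.-S. Huang, P. Pandžić, *Dirac Operators in Representation Theory*, Birkhäuser, 2006.
- [HPR] J.-S. Huang, P. Pandžić, D. Renard, *Dirac operators and Lie algebra cohomology*, arXiv:math/0503582.
- [KaKr] I. Kath, M. Kraus, *The cubic Dirac operator on compact quotients of the oscillator group*, arXiv:2307.01934.
- [KK] F. Kassel, T. Kobayashi, *Spectral analysis on standard locally homogeneous spaces*, arXiv:1912.12601.
- [Ko] B. Kostant, *A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups*, Duke Math. J. 100 (1999).
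- [La] R. P. Langlands, *Dimension of spaces of automorphic forms*, Proc. Sympos. Pure Math. 9 (1966).
- [MO] S. Mehdi, M. Olbrich, *Harmonic analysis on compact standard quotients of non-Riemannian semisimple symmetric spaces*, arXiv:2607.25528.
- [MP] S. Mehdi, P. Pandžić, *Representation theoretic embedding of twisted Dirac operators*, Represent. Theory 25 (2021), 760–779; arXiv:2102.03562.
- [MZ] S. Mehdi, R. Zierau, *Principal series representations and harmonic spinors*, Adv. Math. 199 (2006).
- [Ne] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959).
- [Sc] W. Schmid, *Two character identities for semisimple Lie groups*, Lecture Notes in Math. 587 (1977).
- [TV] P. Trombi, V. S. Varadarajan, *Asymptotic behaviour of eigenfunctions on a semisimple Lie group: the discrete spectrum*, Acta Math. 129 (1972).
- [Wa] N. Wallach, *Real Reductive Groups II*, Academic Press, 1992.
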